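\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={15.5cm,22cm},top=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks
\begin{document}
\title{Existence and uniqueness of equilibrium in the two-agent bond economy with power utility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the continuous-time equilibrium problem for two agents who have a common power utility, uninsurable incomes and debt limits, and who trade only a riskless bond. For every risk aversion and every finite horizon, there is exactly one Radner equilibrium within a natural regularity class. It is recursive: consumption is a monotone function of wealth, with a Lipschitz constant independent of the horizon. Incomes may be path-dependent, and their noise may be large or degenerate. On the infinite horizon we construct two recursive equilibria that enclose all other regular ones. The equilibrium conditions form a reflected forward--backward stochastic differential equation (FBSDE) whose forward drift is quadratic in $Z$. We bound the slope of its decoupling field by an explicit supersolution of the characteristic BSDE.
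\end{abstract}

\textbf{MSC-classification}: 60H30, 91B50, 91B51.

\section{Introduction}
Suppose that two agents receive random incomes $e^1,e^2$ and can trade only a short-term riskless bond in zero net supply. Their wealths obey
\begin{equation}\label{budget}
dX^i_t=(r_tX^i_t+e^i_t-c^i_t)\,dt,\qquad X^i_t\ge -B_i,\qquad X^1_0=-X^2_0=x.
\end{equation}
Each agent chooses consumption $c^i$ to maximize expected power utility, and the interest rate $r$ must be such that $c^1+c^2=e^1+e^2$. This is the continuous-time form of the economy of Telmer \cite{Telmer}, and a two-type version of that of Huggett \cite{Huggett}. Since each type is a large part of the economy, income shocks move both the wealth distribution and the interest rate. One asks whether an equilibrium exists, whether it is unique, and whether it is \emph{recursive}, meaning that current wealth is the only endogenous state variable.

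Such questions are long-standing for incomplete markets with aggregate risk; see the survey of open problems by Achdou, Buera, Lasry, Lions and Moll \cite{ABLLM}. Earlier work follows three lines. In \emph{discrete time}, Markov equilibria exist on an enlarged state space \cite{DGMM,Cao}, but shocks and asset holdings need not suffice as a state \cite{KS}, and debt limits that are too loose cause non-existence \cite{Krebs}. Brumm, Kryczka and Kubler \cite{BKK} obtain measurable recursive equilibria when shocks have an atomless component, and Pr\"ohl \cite{Proehl} studies a continuum of agents by monotone operator methods. In \emph{continuous-time macroeconomics}, Scheinkman and Weiss \cite{SW} treat two types with a two-state shock, and Achdou et al.\ \cite{AHLLM} prove uniqueness of the stationary equilibrium without aggregate shocks when risk aversion is at most one. In \emph{Brownian markets}, the general results rely on exponential or cash-invariant preferences, which reduce the problem to a purely backward system. They assume either small data \cite{KXZ} or a non-degenerate Markovian structure \cite{XZ,WZ,ESX}. For power utility, Guasoni, Larsen and Leoni \cite{GLL} solve a limited participation model that reduces to an ODE, and they note that no general existence result is available.

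In this paper we answer the three questions for \eqref{budget} on every finite horizon, and the first and third on the infinite horizon. Our starting point is the method of Hua and Luo \cite{HL}, which builds on Ma, Wu, Zhang and Zhang \cite{MWZZ}. When the forward state of an FBSDE is scalar, the slope $\nabla Y/\nabla X$ of the decoupling field solves a characteristic BSDE of Riccati type. Hua and Luo trap this slope by comparison between zero and the solution of an ODE, and then patch local solutions with a fixed step. In our problem precautionary saving adds a term $-w(Y)|Z|^2$ to the interest rate. The quadratic coefficient of the characteristic BSDE is therefore unbounded and changes sign, so a dominating ODE is not available. We dominate the slope instead by a function $\Psi(X,Y)$ of the state, which is a supersolution for all values of $Z$ at once.

The contributions are as follows. First, Theorem \ref{main} gives global existence and uniqueness with wealth effects and unspanned Brownian income, which to our knowledge is new for power utility. It needs no Markov property, no ellipticity and no smallness of the horizon or of the income risk. Second, it covers every risk aversion, whereas uniqueness arguments based on gross substitutes require risk aversion at most one. Third, the equilibrium is recursive on the minimal state space, with a Lipschitz policy. Finally, for $T=\infty$ we obtain a largest and a smallest equilibrium, and their policies are time-independent in Markovian economies. We do not prove that these two coincide, and we do not treat more than two types.

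Section 2 fixes notation. Section 3 solves the FBSDE, first on short intervals and then globally. Section 4 extends the result to the infinite horizon. Section 5 identifies solutions with equilibria, and Section 6 treats Markovian economies.

\section{Preliminaries}
Let $W$ be a $d$-dimensional Brownian motion with augmented filtration $(\mathcal F_t)$, and write $E_t=E[\,\cdot\,|\mathcal F_t]$. The spaces $\mathcal S^2$ and $\mathcal H^p$ carry the norms $\|\sup_t|Y_t|\|_{L^2}$ and $\|(\int|Z|^2dt)^{1/2}\|_{L^p}$. We often use the fact that an absolutely continuous function has derivative zero a.e.\ on each level set.

Fix positive constants $\gamma,B_1,B_2,D$ and $\kappa\le K$. Put $\BB=[-B_1,B_2]$ and $k=\gamma(\gamma+1)/2$. The function
\[
g(q)=\int_{1/2}^q\big(s(1-s)\big)^{-\gamma-1}ds
\]
maps $(0,1)$ onto $\R$. We write $q=q(y)$ for its inverse and regard the following as functions of $y$:
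\[
v=q(1-q),\quad m=1-2q,\quad w=kv^{2\gamma+1},\quad a_1=\frac{1-q}{\gamma v^{\gamma+1}},\quad a_2=\frac{q}{\gamma v^{\gamma+1}}.
\]
Define $y_*>0$ by $q(-y_*)=\kappa/(4K)$, and let $I=[-y_*,y_*]$. The letter $C$ denotes constants that depend only on the fixed constants and on a finite horizon $T$.

\section{A reflected FBSDE with quadratic forward drift}
The data are a process $\dd=(e^1,e^2,\bar r,\theta)$ with values in $\R^3\times\R^d$ and a terminal function $h$. Set
\[
e=e^1+e^2,\qquad b(x,y)=e^1-e\,q(y)+\bar rx .
\]
On an interval $[t_0,T]$ we study
\begin{equation}\label{F}
\left\{\begin{aligned}
dX_t&=\big[b(X_t,Y_t)-\big(w(Y_t)|Z_t|^2+\lambda^1_t+\lambda^2_t\big)X_t\big]dt,\\
dY_t&=\big[\theta_t\cdot Z_t+a_1(Y_t)\lambda^1_t-a_2(Y_t)\lambda^2_t\big]dt+Z_t\cdot dW_t,\\
X_t&\in\BB,\qquad \lambda^i_t\ge0,\qquad \lambda^1_t(X_t+B_1)=\lambda^2_t(B_2-X_t)=0 .
\end{aligned}\right.
\end{equation}
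A \emph{trajectory} is a progressive process $(X,Y,Z,\lambda)$ that satisfies \eqref{F}, with $Y$ bounded and $\int_{t_0}^T(|Z|^2+|\lambda|)dt<\infty$ a.s. It is a \emph{solution from $(t_0,x)$} if also $X_{t_0}=x$ and $Y_T=h(X_T)$. We use the following assumptions.
\begin{itemize}
\item[\textbf{(H)}] $\dd$ is progressive, with values in the compact convex set
\[
\KK=\{\kappa+B_i\bar r^+\le e^i\le K\ (i=1,2),\ |\bar r|\le K,\ |\theta|\le K\}.
\]
\item[\textbf{(A1)}] $h(x)=g\big((e^1_*+x/D)/e_*\big)$, where $e_*=e^1_*+e^2_*$ and the $e^i_*$ are $\mathcal F_T$-measurable with $\kappa+B_i/D\le e^i_*\le K$.
\item[\textbf{(A2)}] $h\equiv y_*$ or $h\equiv-y_*$.
\end{itemize}
In both cases $h$ maps $\BB$ into $I$. On each $\mathcal F_T$, let $P^*$ be the Girsanov measure under which $W^*=W+\int\theta\,dt$ is a Brownian motion.

\begin{remark}
In Section 5, $X$ is the wealth of agent 1 and $q(Y)$ is her share of consumption. The lower bound in (H) says that income covers the interest on the maximal debt. It keeps the debt limits tighter than the natural ones.
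\end{remark}

We begin with elementary bounds.

\begin{lemma}\label{bounds}
Under (H), every trajectory satisfies
\begin{equation}\label{lam}
B_1\lambda^1\le\big(eq(Y)-\kappa\big)^+,\qquad B_2\lambda^2\le\big(e(1-q(Y))-\kappa\big)^+ .
\end{equation}
If $Y_T\in I$, then $Y$ takes values in $I$ and $\|Z\|_{\mathcal H^4}\le C$.
\end{lemma}
\begin{proof}
On $\{X=-B_1\}$ we have $\dot X=0$ a.e., so $B_1\lambda^1=eq-e^1+B_1\bar r-B_1w|Z|^2\le eq-\kappa$. The second bound is symmetric. Thus $\lambda^1=0$ on $\{Y\le-y_*\}$, and $Y$ is a bounded $P^*$-supermartingale between $t$ and $\tau=\inf\{s\ge t:Y_s\ge-y_*\}\le T$. Hence $Y_t\ge E^*_tY_\tau\ge-y_*$, and likewise $Y_t\le y_*$. The martingale $\int Z\cdot dW^*$ is then bounded by $C$. The BDG and H\"older inequalities give the last claim.
\end{proof}

To motivate the next lemma, differentiate \eqref{F} formally in the initial value, away from the debt limits. The slope $S=\nabla Y/\nabla X$ solves the characteristic BSDE
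\begin{equation}\label{char}
dS=-S\Big[\bar r-w|Z|^2+\big(b_y-Xw'|Z|^2\big)S-2XwZ\cdot Z^S\Big]dt+Z^S\cdot dW^* .
\end{equation}
Zero is a solution. Conditions (a) and (b) below say that $\Psi(X,Y)$ is a supersolution: (a) collects the terms with the factor $|Z|^2$, and (b) collects the rest.

\begin{lemma}\label{barrier}
There is a positive, bounded, Lipschitz function $\Psi$ on $\R^2$, depending only on the fixed constants, such that:
\begin{itemize}
\item[(a)] $\frac12\Psi_{yy}\le w\,(x\Psi)_x+x\,(w\Psi^2)_y$ in the sense of distributions near $\BB\times I$;
\item[(b)] $(b\Psi)_x+b_y\Psi^2\le0$ a.e.\ near $\BB\times I$, for every $\dd\in\KK$;
\item[(c)] $B_1\Psi(-B_1,y)\ge a_1(y)$ and $B_2\Psi(B_2,y)\ge a_2(y)$ for $y\in I$;
\item[(d)] $0\le h'(x)\le\Psi(x,h(x))$ on $\BB$, for every $h$ as in (A1) or (A2).
\end{itemize}
\end{lemma}
\begin{proof}
We work on a compact rectangle that contains $\BB\times I$ in its interior, and extend $\Psi$ by projecting onto this rectangle. Let $\partial=v\partial_q=v^{-\gamma}\partial_y$, so that $\partial v=vm$ and $\partial m=-2v$. Put $\nu=\gamma\wedge1$ and
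\[
\Psi=\frac{v^{-\gamma}}{\max(\chi_0,\chi_1,\chi_2)},\qquad \chi_1=\nu(1-q)x,\quad \chi_2=-\nu qx,\quad \chi_0=\alpha_0+\beta_0x .
\]
The functions $\alpha_0,\beta_0$ involve a small parameter $\epsilon>0$. If $\gamma\le1$, take
\[
f=q^{-\gamma}+(1-q)^{-\gamma},\qquad\alpha_0=\epsilon v^{-\gamma}/f,\qquad\beta_0=-\partial f/f .
\]
If $\gamma>1$, put $\gamma_1=\gamma-1$ and $\gamma_2=\gamma_1\wedge1$, and take
\[
\pi=(4v)^{\gamma_2},\qquad\phi=-\frac{2(1-\pi)}m,\qquad\alpha_0=\epsilon\exp\int_{1/2}^q\phi\,dq,\qquad\beta_0=m .
\]
Since $4v=1-m^2$, the function $\phi$ is smooth. In both cases $\alpha_0>0$ and $-\nu q<\beta_0<\nu(1-q)$. In particular $\max_j\chi_j>0$, and $\Psi$ is Lipschitz.

Locally, $\Psi$ is a minimum of smooth functions $v^{-\gamma}/\chi_j$ with $\chi_j>0$. The singular part of $\Psi_{yy}$ is therefore nonpositive, and a.e.\ the derivatives of $\Psi$ are those of a function attaining the minimum. So it suffices to check (a)--(d) for $v^{-\gamma}/\chi$ on $\{\chi>0\}$, where $\chi=\alpha+\beta x$ is one of the $\chi_j$.

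\emph{Step 1: conditions (b)--(d).} The expression $ev+(e^1-eq)\beta$ equals $(1-q)e^1$ at $\beta=1-q$ and $qe^2$ at $\beta=-q$. Hence it is at least $\kappa v$ for our three values of $\beta$. Condition (b) reads
\[
\bar r\alpha\le ev+(e^1-eq)\beta .
\]
Under (A1) we have $x=D(e_*q-e_*^1)$ on the graph of $h$, and (d) reads $\alpha\le D[e_*v+(e^1_*-e_*q)\beta]$. Under (A2), (d) is trivial. Condition (c) reads $\alpha-\beta B_1\le\gamma qB_1$ and $\alpha+\beta B_2\le\gamma(1-q)B_2$. All these inequalities hold for $\chi_1$ and $\chi_2$, and they hold for $\chi_0$ when $\epsilon$ is small.

\emph{Step 2: condition (a) for $\chi_1,\chi_2$.} Let $U=x/\chi$ and $\ell=\partial\chi/\chi$. For $\Psi=v^{-\gamma}/\chi$ we have $w\Psi^2=kv/\chi^2$ and $\Psi_y=-(\gamma m+\ell)/\chi$. Thus the right side of (a) minus the left side is $v^{\gamma+1}Q/\chi$, where
\begin{equation}\label{Q}
Q=k\big[1+U(m-\beta-2\ell)\big]-\gamma+\frac{\partial\ell-\gamma m\ell-\ell^2}{2v}.
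\end{equation}
For $\chi_1$ we have $\ell=-q$ and $U\beta=1$, which gives
\[
Q=\frac{\gamma+1}{2(1-q)}\Big(\frac\gamma\nu-1\Big)\ge0 .
\]
The symmetry $(x,y)\mapsto(-x,-y)$ handles $\chi_2$.

\emph{Step 3: condition (a) for $\chi_0$ when $\gamma\le1$.} Here $\Psi=f/H$ with $H=\epsilon-xf_y$. From $\partial_yq^{-\gamma}=-\gamma(1-q)^{\gamma+1}$ and symmetry we get $f_{yy}=2wf$. Therefore
\[
w(x\Psi)_x=\frac{\epsilon wf}{H^2},\qquad
\Big(xw\Psi^2-\frac12\Psi_y\Big)_y=\Big(-\frac{f_y}{2H}\Big)_y=-\frac{\epsilon wf}{H^2},
\]
and (a) holds with equality.

\emph{Step 4: condition (a) for $\chi_0$ when $\gamma>1$.} Now $\ell=v(\phi-2\pi U)$, $\partial U=-U\ell$ and $\partial\pi=\gamma_2m\pi$. Substitution in \eqref{Q} gives $Q=A_0+A_1U+A_2U^2$, with
\begin{gather*}
A_0=\tfrac12\big(\gamma\gamma_1+\partial\phi-\gamma_1m\phi-v\phi^2\big),\\
A_1=v\phi(3\pi-2k)+(\gamma_1-\gamma_2)m\pi,\qquad A_2=4v\pi(k-\pi)>0 .
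\end{gather*}
We show that $A_1^2\le4A_0A_2$. Let $\zeta=4v(1-\pi)/m^2$, extended by continuity to $m=0$. Bernoulli's inequality $(4v)^{1-\gamma_2}\le\gamma_2+4(1-\gamma_2)v$ gives $0\le\zeta\le\gamma_2\pi$. Differentiating $m\phi=2\pi-2$ gives $\partial\phi=2\gamma_2\pi-\zeta$. Also $v\phi^2=\zeta(1-\pi)$. Hence
\[
A_0\ge\tfrac12\gamma\gamma_1+\gamma_1(1-\pi).
\]
If $\gamma\le2$, then $\gamma_2=\gamma_1$, $|2k-3\pi|\le2k$ and $1\le k\le2\gamma$. So
\[
A_1^2=v\zeta(1-\pi)(2k-3\pi)^2\le4k^2\gamma_1v\pi(1-\pi)\le8\gamma\gamma_1v\pi(k-\pi)\le4A_0A_2 .
\]
If $\gamma>2$, then $\pi=4v$, $\phi=-2m$ and $A_1=2vm[\gamma_1(\gamma+4)-3\pi]$. Moreover $A_0\ge\frac12\gamma_1(\gamma+2)m^2$ and $A_2\ge16v^2(k-1)=8v^2\gamma_1(\gamma+2)$. So
\[
A_1^2\le4v^2m^2\gamma_1^2(\gamma+4)^2\le16v^2m^2\gamma_1^2(\gamma+2)^2\le4A_0A_2 .\qedhere
\]
\end{proof}

Let $L=\sup\Psi$. A Lipschitz function $h:\BB\to I$ is called \emph{dominated} if the inequalities in (d) hold a.e. Define $\Lambda(x;\tilde x,\tilde y)$ by
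\[
\Lambda=\tilde y\quad\text{for }x\le\tilde x,\qquad\Lambda_x=\Psi(x,\Lambda)\quad\text{for }x\ge\tilde x .
\]
By comparison for ODEs, a function $h:\BB\to I$ is dominated if and only if $h(x)\le\Lambda(x;\tilde x,h(\tilde x))$ for all $x,\tilde x\in\BB$.

The next result is an integrated form of the bound $0\le S\le\Psi(X,Y)$ for \eqref{char}. It applies to any two trajectories and does not presuppose a decoupling field.

\begin{theorem}\label{comp}
Let $(X,Y,Z,\lambda)$ and $(\tilde X,\tilde Y,\tilde Z,\tilde\lambda)$ be trajectories for data $\dd,\tilde\dd$ satisfying (H), with $Y,\tilde Y$ valued in $I$. Put $N=Y-\Lambda(X;\tilde X,\tilde Y)$ and $\err=|\dd-\tilde\dd|$. There is $p\ge3$, depending only on the fixed constants, such that
\begin{equation}\label{compN}
(N_t^+)^p\le C\,E_t\Big[(N_T^+)^p+\int_t^T\err_s^p\,ds\Big].
\end{equation}
If $Y_T=h(X_T)$ and $\tilde Y_T=\tilde h(\tilde X_T)$ with $h,\tilde h$ dominated, then
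\begin{equation}\label{lip}
|Y_t-\tilde Y_t|\le L|X_t-\tilde X_t|+C\,E_t\Big[\sup_\BB|h-\tilde h|^p+\int_t^T\err_s^p\,ds\Big]^{1/p}.
\end{equation}
\end{theorem}
\begin{proof}
\emph{Step 1: smoothing.} Mollify $\Psi$ at a small scale $\eps$. The first-order expressions in (a) and (b) are affine in $(\Psi_x,\Psi_y)$ with Lipschitz coefficients. So the mollified function satisfies (a)--(c) on $\BB\times I$ up to an error $C\eps$. Its supremum and Lipschitz constant do not increase, and the associated $\Lambda$ converges uniformly as $\eps\to0$. Until the end of Step 3, $\Psi,\Lambda,N$ denote the mollified objects, and $C$ does not depend on $\eps$.

Let $J=\Lambda_{\tilde y}$ and $\tilde\Psi=\Psi(\tilde x,\tilde y)$. For $x\ge\tilde x$ we have
\[
J=\exp\int_{\tilde x}^x\Psi_y,\qquad\Lambda_{\tilde x}=-J\tilde\Psi,\qquad\Lambda_{\tilde y\tilde y}=J\int_{\tilde x}^x\Psi_{yy}J,
\]
where the integrals are taken along the graph of $\Lambda$. In particular $1/C\le J\le C$. Along this graph,
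\[
\frac d{dx}(xw\Psi J)=J\big[w(x\Psi)_x+x(w\Psi^2)_y\big],\qquad
\frac d{dx}\frac{b\Psi}J=\frac{(b\Psi)_x+b_y\Psi^2}J .
\]
Suppose that the graph over $[\tilde x,x]$ lies in $\BB\times I$. Integrating, using (a) and (b), and writing $\Psi=\Psi(x,\Lambda)$, we obtain
\begin{align}
J\tilde xw(\tilde y)\tilde\Psi+\tfrac12\Lambda_{\tilde y\tilde y}&\le J^2xw(\Lambda)\Psi+C\eps,\label{fast}\\
b(x,\Lambda)\Psi&\le Jb(\tilde x,\tilde y)\tilde\Psi+C\eps.\label{slow}
\end{align}

\emph{Step 2: the drift of $N$.} The function $\Lambda$ is smooth in $((x-\tilde x)^+,\tilde x,\tilde y)$, and $(X-\tilde X)^+$ is absolutely continuous. It\^o's formula gives $dN=F\,dt+\hat Z\cdot dW$, with $\hat Z=Z-J\tilde Z$ and $J=1$ on $\{X\le\tilde X\}$. We claim that on $\{N>0\}$
\begin{equation}\label{drift}
F\ge-C\Big[N+|\hat Z|+\err(1+|Z|)+|X|\big(N|Z|^2+|Z||\hat Z|+|\hat Z|^2\big)+\eps(1+|\tilde Z|^2)\Big].
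\end{equation}
The drift always contains $\theta\cdot Z-J\tilde\theta\cdot\tilde Z=(\theta-\tilde\theta)\cdot Z+\tilde\theta\cdot\hat Z$, which satisfies this bound. Call the remainder $F'$, and recall from \eqref{lam} that $\lambda,\tilde\lambda$ are bounded.

On $\{X<\tilde X\}$ we have $\lambda^2=\tilde\lambda^1=0$, so $F'=a_1(Y)\lambda^1+a_2(\tilde Y)\tilde\lambda^2\ge0$.

On $\{X=\tilde X\}$ we have $F'\ge-C(N+|\lambda-\tilde\lambda|)$. In the interior of $\BB$ all multipliers vanish. At an endpoint, the equality $\dot X=\dot{\tilde X}$ gives
\[
|\lambda-\tilde\lambda|\le C\Big(N+\err+|X|\,\big|w(Y)|Z|^2-w(\tilde Y)|Z-\hat Z|^2\big|\Big),
\]
and \eqref{drift} follows.

On $\{X>\tilde X\}$ we have $\lambda^1=\tilde\lambda^2=0$, and
\begin{align*}
F'={}&\big[J\tilde\Psi\,\tilde b(\tilde X,\tilde Y)-\Psi\,b(X,Y)\big]
+\lambda^2\big[B_2\Psi-a_2(Y)\big]+J\tilde\lambda^1\big[B_1\tilde\Psi-a_1(\tilde Y)\big]\\
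&+\Big[X\Psi w(Y)|Z|^2-\big(J\tilde Xw(\tilde Y)\tilde\Psi+\tfrac12\Lambda_{\tilde y\tilde y}\big)|\tilde Z|^2\Big].
\end{align*}
Since $N>0$, the graph of $\Lambda$ stays between $\tilde Y$ and $Y$, so Step 1 applies. By \eqref{slow} and (c), the first line is at least $-C(N+\err+\eps)$. By \eqref{fast}, the second line is at least
\[
X\Psi\big(w(Y)|Z|^2-w(Y-N)|Z-\hat Z|^2\big)-C\eps|\tilde Z|^2 .
\]
This proves \eqref{drift}.

\emph{Step 3: removing the term $|X|N|Z|^2$.} Let $\eta=1/y_*$ and $\iota=\eta\tan(\eta Y)$. For a constant $M>0$ put $\Pi=\exp(-MX^2)/\cos(\eta Y)$. Then $d(\Pi N)=\Pi(G\,dt+\check Z\cdot dW)$, where $\check Z=\hat Z+\iota NZ$ and
\[
G=F+\iota Z\cdot\check Z+N\Big[\tfrac12\eta^2|Z|^2-2MX\dot X+\iota\big(\theta\cdot Z+a_1\lambda^1-a_2\lambda^2\big)\Big].
\]
We have $-X\dot X\ge wX^2|Z|^2-C$, and $N$ is bounded. Hence on $\{N>0\}$
\begin{align*}
G\ge{}&N|Z|^2\big(\tfrac12\eta^2+2MwX^2-C|X|\big)\\
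&-C\Big[MN+(N+\err)(1+|Z|)+|\check Z|(1+|Z|+|\check Z|)+\eps(1+|\tilde Z|^2)\Big],
\end{align*}
with $C$ independent of $M$. Since $\min_Iw>0$, we can fix $M$ so that the coefficient of $N|Z|^2$ is at least $\eta^2/4$. By Young's inequality, for $p$ large,
\[
NG+\tfrac{p-1}2|\check Z|^2\ge-C\big[N^2+\err^2+\eps(1+|\tilde Z|^2)\big].
\]
The drift of $(\Pi N^+)^p$ is $p\Pi^p(N^+)^{p-2}$ times the left side. It is therefore at least
\[
-C\big[(\Pi N^+)^p+\err^p+\eps(1+|\tilde Z|^2)\big].
\]
By Lemma \ref{bounds}, $Z$ and $\tilde Z$ belong to $\mathcal H^2$. We multiply by $\exp(Ct)$, take conditional expectations and let $\eps\to0$. This gives \eqref{compN}.

For \eqref{lip}, note that $N_T\le\sup_\BB|h-\tilde h|$ and $Y-\tilde Y\le N+L|X-\tilde X|$, and then exchange the two trajectories.
\end{proof}

We also need an estimate for the forward component. Write the first equation of \eqref{F} as $\dot X=\Phi+B_1\lambda^1-B_2\lambda^2$ with $\Phi=b-w|Z|^2X$, and let $\Delta$ denote the difference between two trajectories. Then, for $s\le t$,
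\begin{equation}\label{skor}
|\Delta X_t|+\int_s^t\big(B_1|\Delta\lambda^1|+B_2|\Delta\lambda^2|\big)\le|\Delta X_s|+\int_s^t|\Delta\Phi| .
\end{equation}
Indeed, on $\{X>\tilde X\}$ we have $\lambda^1=\tilde\lambda^2=0$ and $\frac d{dt}|\Delta X|=\Delta\Phi-B_1\tilde\lambda^1-B_2\lambda^2$. The set $\{X<\tilde X\}$ is symmetric. On $\{X=\tilde X\}$ the two integrands agree a.e.

\begin{lemma}\label{stab}
Let $(X^n,Y^n,Z^n,\lambda^n)$ be solutions with a common initial value, for data $\dd^n$ satisfying (H) and dominated terminal functions $h^n$. Suppose that $\dd^n\to\dd$ in $dt\otimes P$-measure and $\sup_\BB|h^n-h|\to0$ in probability. Then $(X^n,Y^n,Z^n,\lambda^n)$ converges in probability, in $C[t_0,T]^2\times L^2(dt)\times L^1(dt)$, to a solution for $(\dd,h)$. In particular, a dominated terminal function admits at most one solution.
\end{lemma}
\begin{proof}
Compare the solutions with indices $n$ and $n'$. Let $R$ be the supremum over $t$ of the last term in \eqref{lip}, plus $\int_{t_0}^T\err(1+|Z|)dt$. By Doob's inequality, boundedness of the data and Lemma \ref{bounds}, $\|R\|_{L^2}\to0$ as $n,n'\to\infty$.

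Fix $\varrho\in(0,1)$. Let $\tau_j$ be the first time at which $\int_{t_0}^t(1+|Z|^2+|\tilde Z|^2)ds$ reaches $j\varrho$, or $T$ if there is none. Put
\[
\Xi_j=\sup_{[\tau_j,\tau_{j+1}]}|\Delta X|+\int_{\tau_j}^{\tau_{j+1}}|\Delta\lambda|,\qquad
\Theta_j=\Big(\int_{\tau_j}^{\tau_{j+1}}|\Delta Z|^2\Big)^{1/2}.
\]
We have $|\Delta Y|\le L|\Delta X|+R$ and
\[
|\Delta\Phi|\le C\big[\err+(1+|Z|^2)(|\Delta X|+|\Delta Y|)+(|Z|+|\tilde Z|)|\Delta Z|\big].
\]
So \eqref{skor} gives $\Xi_j\le C\big(|\Delta X_{\tau_j}|+R+\sqrt\varrho\,(\Xi_j+\Theta_j)\big)$. The backward equation and It\^o's isometry give $\|\Theta_j\|_{L^2}\le C\|\Xi_j+R+\sqrt\varrho\,\Theta_j\|_{L^2}$. For a small $\varrho$, independent of $n$ and $n'$, it follows that
\[
\|\Xi_j+\Theta_j\|_{L^2}\le C\big(\|\Delta X_{\tau_j}\|_{L^2}+\|R\|_{L^2}\big).
\]
By induction the left side tends to zero for each $j$. Since $P(\tau_j<T)\le C/j$, the sequence is Cauchy in the stated sense. All the relations in \eqref{F}, and the terminal condition, pass to the limit. For uniqueness, apply this to a sequence alternating between two solutions.
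\end{proof}

We first construct solutions for a dense class of data. Let $\xi_t=(W_{t\wedge s_1},\dots,W_{t\wedge s_n})$ for finitely many times $s_j$, and put $\xi^{t,z}_s=z+\xi_s-\xi_t$. We call $\dd$ \emph{cylindrical} if $\dd_t=\dd(t,\xi_t)$ for a Borel map $\dd:[0,T]\times\R^{nd}\to\KK$ that is Lipschitz in its second variable, uniformly in the first.

\begin{theorem}\label{local}
Let $\dd$ be cylindrical and $L_1>0$. There is $\delta>0$ with the following property. Let $0\le t\le t'\le T$ with $t'-t\le\delta$, and let $H:\R^{nd}\times\BB\to I$ be $L_1$-Lipschitz. For every square integrable $\mathcal F_t$-measurable $(z,x)$ with $x\in\BB$, system \eqref{F} with data $\dd(s,\xi_s^{t,z})$ has a trajectory on $[t,t']$ such that
\[
X_t=x,\qquad Y_{t'}=H(\xi^{t,z}_{t'},X_{t'}),\qquad Y_t=\uu(t,z,x),
\]
where $\uu$ is a deterministic function with values in $I$.
\end{theorem}
\begin{proof}
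In both drifts, replace $Y$ by its projection on $I$ and $Z$ by its projection on a ball of radius $R$, to be chosen below. The coefficients become bounded and Lipschitz. Given $(Y^0,Z^0)\in\mathcal S^2\times\mathcal H^2$, solve the reflected ODE for $(X,\lambda)$ with $(Y^0,Z^0)$ in the coefficients. Then obtain $(Y,Z)$ by martingale representation from the backward equation, again with $(Y^0,Z^0)$ in the drift.

The multipliers are bounded as in \eqref{lam}, and \eqref{skor} still holds. For two inputs and two initial values at $L^2$-distance $\epsilon_0$, we therefore have, in $\mathcal S^2\times\mathcal H^2$,
\[
\|(\Delta Y,\Delta Z)\|\le C_1\epsilon_0+C_R\sqrt\delta\,\big(\epsilon_0+\|(\Delta Y^0,\Delta Z^0)\|\big).
\]
Here $C_1$ depends only on $L_1$ and the fixed constants, while $C_R$ also depends on $R$ and on the Lipschitz constant of $\dd$. Put $L_2=2C_1+1$ and $R=L_2\sqrt{nd}$, and choose $\delta\le1$ with $C_R\sqrt\delta\le1/2$. The map is then a contraction.

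For deterministic $(z,x)$ the fixed point depends only on the increments of $W$ after $t$. So $Y_t=\uu(t,z,x)$ is deterministic, and it is $L_2$-Lipschitz in $(z,x)$. The identity extends to random initial values by approximation with simple ones. By uniqueness of the fixed point, $Y_s=\uu(s,\xi_s^{t,z},X_s)$ for $s\in[t,t']$, as in \cite{Delarue}.

It remains to remove the projections. Since $X$ has bounded speed, the conditional standard deviation of $Y_{s+\eps}$ given $\mathcal F_s$ is at most $L_2\sqrt{nd\,\eps}+O(\eps)$. The drift of $Y$ is bounded, so
\[
E_s\int_s^{s+\eps}|Z|^2\le R^2\eps+O(\eps^{3/2}).
\]
Hence $|Z|\le R$ a.e. Finally $Y$ is bounded, and the proof of Lemma \ref{bounds} shows that $Y\in I$.
\end{proof}

We can now solve \eqref{F} on an arbitrary horizon.

\begin{theorem}\label{global}
Assume (H), and (A1) or (A2). For every $(t,x)\in[0,T]\times\BB$, system \eqref{F} has a unique solution from $(t,x)$. The field $u(t,x)=Y^{t,x}_t$ has a version such that $u(t,\cdot)$ is dominated. In particular,
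\[
0\le\frac{u(t,x_1)-u(t,x_2)}{x_1-x_2}\le L\qquad(x_1\ne x_2),
\]
where $L$ does not depend on $T$. Every solution satisfies $Y_s=u(s,X_s)$ a.s.\ for each $s$.
\end{theorem}
\begin{proof}
Uniqueness follows from Lemma \ref{barrier}(d) and Lemma \ref{stab}.

Suppose first that $\dd$ is cylindrical and, under (A1), that $(e^1_*,e^2_*)$ is a Lipschitz function of $\xi_T$. Assume that the system has been solved on $[t',T]$ for all initial values $(z,x)$, with $Y_{t'}=\uu(t',z,x)$. This is trivially so for $t'=T$. By \eqref{lip}, $\uu(t',\cdot,\cdot)$ is Lipschitz with a constant $L_1$ independent of $t'$. Theorem \ref{local}, applied with $H=\uu(t',\cdot,\cdot)$, extends the solutions backwards by a fixed step $\delta$. Finitely many steps cover $[0,T]$.

General data are limits in measure of such data. To see this, approximate by step processes whose values are Lipschitz functions of finitely many past values of $W$, and project onto the convex set $\KK$. The pair $(e^1_*,e^2_*)$ is treated in the same way. Lemma \ref{stab} then gives existence.

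Apply \eqref{compN} to the solutions from $(t,x)$ and $(t,\tilde x)$. Since $N_T\le0$ and $\err=0$, we get $u(t,x)\le\Lambda(x;\tilde x,u(t,\tilde x))$. Using rational $x,\tilde x$, we obtain a dominated version. Finally, \eqref{lip} gives $|Y_s-u(s,x)|\le L|X_s-x|$ for all rational $x\in\BB$, so $Y_s=u(s,X_s)$.
\end{proof}

\begin{remark}
The plan of trapping the slope between two barriers and patching is that of \cite{HL,MWZZ}. Their theorems do not cover \eqref{F}: in \cite{HL} the forward drift does not depend on $Z$ and is monotone in $Y$, and in \cite{MWZZ} it is Lipschitz. The cosine weight in the proof of Theorem \ref{comp} plays the role of the change of variable in Kobylanski's comparison theorem \cite{Kob}.
\end{remark}

\section{Extension to the infinite horizon}
The constant $L$ does not depend on $T$, which lets us send $T$ to infinity. A trajectory on $[t_0,\infty)$ is a process that is a trajectory on every finite interval and whose component $Y$ is bounded on $[t_0,\infty)$. We add one assumption.
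\begin{itemize}
\item[\textbf{(B)}] $E^*\exp\big(-\int_0^T\bar r\,ds\big)\to0$ as $T\to\infty$.
\end{itemize}

\begin{theorem}\label{infinite}
Assume (H) on $[0,\infty)$ and (B). There are adapted fields $\underline u\le\overline u$, dominated in $x$, with the following properties.
\begin{itemize}
\item[(i)] For $u\in\{\underline u,\overline u\}$ and each $(t,x)$, there is a unique trajectory on $[t,\infty)$ with $X_t=x$ and $Y_s=u(s,X_s)$ for all $s\ge t$.
\item[(ii)] Every trajectory on $[t_0,\infty)$ satisfies $\underline u(t,X_t)\le Y_t\le\overline u(t,X_t)$ for $t\ge t_0$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $u^T$ be the field of Theorem \ref{global} for $h\equiv y_*$. Compare any trajectory on $[t,T]$ having $Y\in I$ with the solution from $(t,x)$ for this $h$. Then $N_T\le0$, so $Y_t\le\Lambda(X_t;x,u^T(t,x))$ for all rational $x\in\BB$. Hence
\begin{equation}\label{top}
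Y_t\le u^T(t,X_t).
\end{equation}
In particular $u^T$ decreases in $T$. Its limit $\overline u$ is dominated, and the convergence is uniform in $x$. On a fixed interval $[t,T_0]$, the solutions with horizon $T\ge T_0$ have terminal functions $u^T(T_0,\cdot)$. Lemma \ref{stab} therefore gives (i) for $\overline u$. The field $\underline u$ is obtained in the same way from $h\equiv-y_*$.

By \eqref{top} and symmetry, (ii) follows once we show that every trajectory on $[t_0,\infty)$ has $Y_t\ge-y_*$. Let $\tau=\inf\{s\ge t:Y_s\ge-y_*\}$. On $[t,\tau)$ we have $\lambda^1=0$, and $Y$ is a bounded $P^*$-supermartingale. Thus
\begin{equation}\label{energy}
\sup_TE^*\int_t^{\tau\wedge T}(|Z|^2+\lambda^2)\,ds<\infty .
\end{equation}
On the same interval, $\dot X\ge e^1-\kappa/2+rX$ with $r=\bar r-w|Z|^2-\lambda^2\le\bar r$. By (H), $\dot X\ge\kappa/2$ while $X\le0$, and $X\exp(-\int r)$ is strictly increasing. Put $t'=t+1+2B_1/\kappa$. For $T>t'$, on $\{\tau>T\}$,
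\[
0<X_{t'}\exp\int_{t'}^Tr\,ds\le X_T\le B_2 .
\]
Together with (B) and \eqref{energy}, this forces $P^*(\tau>T)\to0$. Letting $T\to\infty$ in $Y_t\ge E_t^*Y_{\tau\wedge T}$ gives $Y_t\ge-y_*$.
\end{proof}

\section{Link to Radner equilibria}
We return to \eqref{budget}, with $T\in(0,\infty]$ and $x\in\BB$. Let $\rho>0$, and let $\mathcal U$ be the power or logarithmic utility with $\mathcal U'(c)=c^{-\gamma}$. An interest rate is a progressive process $r$ with locally integrable paths. A plan for agent $i$ is a progressive process $c\ge0$ whose wealth satisfies \eqref{budget}. Its value is
\[
E\Big[\int_0^T\exp(-\rho t)\,\mathcal U(c_t)\,dt+D\exp(-\rho T)\,\mathcal U(c_T)\Big],\qquad c_T=e^i_T+X^i_T/D .
\]
The last term is absent if $T=\infty$, and the value is $-\infty$ if the negative part is not integrable. We assume the following.
\begin{itemize}
\item[\textbf{(E)}] Total income satisfies $de=e(\mu\,dt+\sigma\cdot dW)$. With
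\[
\bar r=\rho+\gamma\mu-k|\sigma|^2,\qquad\theta=\gamma\sigma,
\]
the process $(e^1,e^2,\bar r,\theta)$ satisfies (H). If $T<\infty$, then also $\kappa+B_i/D\le e^i_T\le K$.
\end{itemize}
Here $\bar r$ is the interest rate that would prevail in complete markets. The constant $\kappa$ may be arbitrarily small and $K$ arbitrarily large. The individual incomes need not be continuous.

\begin{definition}
An \emph{equilibrium} is a triple $(r,c^1,c^2)$ such that each $c^i$ is an optimal plan given $r$, and $c^1+c^2=e$. It is \emph{regular} if $r$ is bounded above, and each $c^i$ is bounded away from zero and continuous (at $T$ too, if $T<\infty$).
\end{definition}

In equilibrium $X^1+X^2=0$ by \eqref{budget}. Regularity is required only of the equilibrium. An agent may deviate to any plan.

\begin{lemma}\label{link}
Under (E), the relations
\begin{equation}\label{dict}
X^1=X,\qquad c^1=e\,q(Y),\qquad r=\bar r-w(Y)|Z|^2-\lambda^1-\lambda^2
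\end{equation}
give a bijection between regular equilibria and trajectories with $X_0=x$. If $T<\infty$, the trajectories are subject to $Y_T=h(X_T)$, with $h$ as in (A1) and $e^i_*=e^i_T$.
\end{lemma}
\begin{proof}
Take a regular equilibrium. The process $M^i=\exp(\int_0^\cdot(r-\rho))(c^i)^{-\gamma}$ is continuous, positive and bounded on bounded intervals. Let $\tau_1\le\tau_2$ be stopping times bounded by a constant smaller than $T$, and let $A\in\mathcal F_{\tau_1}$. For small $\eta>0$ put
\[
\psi=1_A\big(1_{(\tau_1,\tau_1+\eta]}-1_{(\tau_2,\tau_2+\eta]}\big).
\]
For small $\eps>0$, the process $c^i-\eps\psi\exp(\int r)$ is a plan: it does not lower wealth, and it leaves wealth unchanged after $\tau_2+\eta$. Optimality gives $E\int M^i\psi\,dt\ge0$. Dividing by $\eta$ and letting $\eta\to0$, we get $E[1_A(M^i_{\tau_1}-M^i_{\tau_2})]\ge0$.

Suppose in addition that $X^i+B_i$ exceeds a positive constant on $[\tau_1,\tau_2]$ whenever $\tau_1<\tau_2$. Negative wealth falls at bounded speed, because $r$ is bounded above. So for small $\eta$ we may also take small $\eps<0$, and equality holds. Hence $M^i$ is a supermartingale whose compensator is carried by $\{X^i=-B_i\}$. Equivalently, $M^i\exp(\Gamma^i)$ is a local martingale for a continuous nondecreasing process $\Gamma^i$ carried by this set.

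By It\^o's formula, the density process of $P^*$ is $\exp(\int(\bar r-\rho))(e/e_0)^{-\gamma}$. Put $q^1=q=c^1/e$ and $q^2=1-q$. Then $(q^i)^{-\gamma}\exp(\Gamma^i+\int(r-\bar r))$ is a local $P^*$-martingale. In particular $dq=dV+\zeta\cdot dW^*$ with $V$ continuous and of finite variation, and
\begin{equation}\label{euler}
\begin{aligned}
(r-\bar r)\,dt+d\Gamma^1-\frac{\gamma\,dV}q+\frac{k|\zeta|^2}{q^2}\,dt&=0,\\
(r-\bar r)\,dt+d\Gamma^2+\frac{\gamma\,dV}{1-q}+\frac{k|\zeta|^2}{(1-q)^2}\,dt&=0 .
\end{aligned}
\end{equation}
Adding these equations with weights $q$ and $1-q$ gives
\[
q^1d\Gamma^1+q^2d\Gamma^2=\big(\bar r-r-k|\zeta|^2/v\big)dt .
\]
So $q^id\Gamma^i=\lambda^idt$ for some $\lambda^i\ge0$. Subtracting the equations gives
\[
dV=\Big[\frac{(\gamma+1)m}{2v}|\zeta|^2+\frac{(1-q)\lambda^1-q\lambda^2}\gamma\Big]dt .
\]
Since $g''/g'=-(\gamma+1)m/v$, the processes $Y=g(q)$ and $Z=g'(q)\zeta$ satisfy \eqref{F} and \eqref{dict}. The process $Y$ is bounded by regularity, and the terminal condition is the definition of $c^1_T$.

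Conversely, take a trajectory. Define $r$ and $c^1$ by \eqref{dict}, and put $c^2=e-c^1$ and $X^2=-X$. Then \eqref{budget} and the regularity conditions hold, and so does \eqref{euler} with $d\Gamma^i=\lambda^idt/q^i$. Thus $p^i_t=\exp(-\rho t)(c^i_t)^{-\gamma}$ has drift $-p^i(r+\lambda^i/q^i)$ under $P$. Let $\hat c$ be any plan for agent $i$, with wealth $\hat X$. The process
\[
p^i_t(\hat X_t-X^i_t)+\int_0^tp^i(\hat c-c^i)\,ds
\]
has drift $-p^i\lambda^i(\hat X-X^i)/q^i\le0$. It is bounded below, so it is a supermartingale, and it starts at zero. If $T<\infty$, this gives
\[
E\Big[\int_0^Tp^i(\hat c-c^i)\,ds+Dp^i_T(\hat c_T-c^i_T)\Big]\le0 .
\]
If $T=\infty$, the same inequality without the last term follows from Fatou's lemma, because $\hat X-X^i\ge-B_1-B_2$ and $p^i_t\to0$ uniformly. By concavity of $\mathcal U$, the plan $c^i$ is optimal.
\end{proof}

Our main result now follows.

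\begin{theorem}\label{main}
Assume (E), with any $\gamma>0$, and let $x\in\BB$.
\begin{itemize}
\item[(i)] If $T<\infty$, there is exactly one regular equilibrium. It is recursive:
\[
c^1_t=e_t\,q\big(u(t,X^1_t)\big).
\]
The adapted field $u$ does not depend on the initial wealth, and $u(t,\cdot)$ is nondecreasing and Lipschitz, with a constant independent of $T$.
\item[(ii)] If $T=\infty$, there are regular equilibria of this form with $u=\underline u$ and with $u=\overline u$. Every regular equilibrium satisfies
\[
q\big(\underline u(t,X^1_t)\big)\le c^1_t/e_t\le q\big(\overline u(t,X^1_t)\big).
\]
\end{itemize}
\end{theorem}
\begin{proof}
Assumption (B) holds because $E^*\exp(-\int_0^T\bar r)=\exp(-\rho T)\,E(e_T/e_0)^{-\gamma}$ and $2\kappa\le e\le2K$. Now combine Lemma \ref{link} with Theorems \ref{global} and \ref{infinite}.
\end{proof}

\begin{remark}
The barrier has an economic meaning. For $x>0$, the bound $u_x\le v^{-\gamma}/\chi_1$ says that the elasticity of the lender's equilibrium consumption with respect to her wealth is at most $\max(1,1/\gamma)$. The piece $\chi_0$ controls the slope near $x=0$, where lender and borrower change roles.
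\end{remark}

\begin{remark}
The closest result known to us is that of Weston and \v Zitkovi\'c \cite{WZ}, who also have one asset and running consumption. They allow any finite number of agents. They need exponential utilities, a traded annuity and a uniformly elliptic Markov factor, and they prove existence. Theorem \ref{main} is limited to two agents, but it covers power utility, debt limits and non-Markovian incomes, and it gives uniqueness for $T<\infty$.
\end{remark}

\section{Application to Markovian economies}
In applied work, incomes are functions of a Markov factor, and one computes time-independent policies on the state space of the factor and wealth. We show that such policies exist.

\medskip\noindent\textbf{Assumption (M).} The factor solves $d\xi=\mu^\xi(\xi)dt+\sigma^\xi(\xi)dW$ with Lipschitz coefficients, and $e^1,e^2,\mu,\sigma$ are Lipschitz functions of $\xi$. Assumption (E) holds with $T=\infty$, with the same constants for every initial value of $\xi$.

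\begin{theorem}
Under (M), for $u\in\{\underline u,\overline u\}$ there is a deterministic Borel function $\uu(z,x)$, nondecreasing and $L$-Lipschitz in $x$, such that $u(t,x)=\uu(\xi_t,x)$. The corresponding equilibrium therefore satisfies
\[
c^1_t=e(\xi_t)\,q\big(\uu(\xi_t,X^1_t)\big).
\]
If $\sigma^\xi$ is the identity matrix, then $\uu$ is Lipschitz in both variables.
\end{theorem}
\begin{proof}
We treat $\overline u$. By Theorem \ref{infinite}, this field does not depend on the choice of $K$, so we may assume $|\theta|\le K-1$. Let $\xi^z$ be the factor started at $z$. Let $\uu^T(z,x)$ be the value $Y_0$ of the solution from $(0,x)$ with factor $\xi^z$, horizon $T$ and $h\equiv y_*$. It is continuous by \eqref{lip}.

Build the solution with horizon $T-t$ from the increments of $W$ after $t$, and compare it with the solution that defines $u^T(t,x)$. By \eqref{lip} and the standard $L^p$ estimate for SDEs,
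\[
|u^T(t,x)-\uu^{T-t}(z,x)|\le C'|\xi_t-z|\qquad\text{for all }z,
\]
where $C'$ also depends on the Lipschitz constants in (M). So $u^T(t,x)=\uu^{T-t}(\xi_t,x)$, and we take $\uu=\lim_{T\to\infty}\uu^T$.

Now let $\sigma^\xi$ be the identity. For $z'$ near $z$, put $\xi'_t=\xi^z_t+(1-t)(z'-z)$ on $[0,1]$. Then $\xi'$ solves the factor equation from $z'$, driven by $W'=W+\int\beta\,dt$ with $|\beta|\le C'|z-z'|\le1$. Under an equivalent measure $W'$ is a Brownian motion. The solution built from $W'$, with terminal function $\uu(\xi'_1,\cdot)$, has $Y_0=\uu(z',x)$. In terms of $W$, it is a trajectory with $\theta(\xi')$ replaced by $\theta(\xi')+\beta$. Since $\xi'_1=\xi^z_1$, it has the same terminal function as the solution for $\xi^z$. Then \eqref{lip} gives $|\uu(z,x)-\uu(z',x)|\le C'|z-z'|$.
\end{proof}

For example, let $\xi^1,\xi^2$ be independent Ornstein--Uhlenbeck processes with unit volatility, and let $e^i=\alpha_i+\beta_i\tanh\xi^i$ with $0<\beta_i<\alpha_i$. Then (M) holds whenever $B_i\sup\bar r<\alpha_i-\beta_i$ for $i=1,2$. For every $\gamma>0$ and all such debt limits, this economy has a recursive equilibrium with a time-independent Lipschitz policy.

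\end{document}
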